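\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\X{{\mathbb{X}}}
\def\Cc{{\mathbb{C}}}
\def\Zz{{\mathbb{Z}}}
\def\B{{\mathbf{B}}}
\def\Bv{{\mathbf{B}^{\mathrm{vec}}}}
\def\one{{\mathbf{1}}}
\def\CalP{{\mathcal{P}}}
\def\CalO{{\mathcal{O}}}
\def\CalT{{\mathcal{T}}}
\def\CalZ{{\mathcal{Z}}}
\def\Coh{{\underline{\mathrm{Coh}}}}
\def\Bun{{\underline{\mathrm{Bun}}}}
\def\Fl{{\underline{\mathrm{Fl}}}}
\def\La{{\underline{\Lambda}}}
\def\Hom{{\mathrm{Hom}}}
\def\Ext{{\mathrm{Ext}}}
\def\Sub{{\mathrm{Sub}}}
\def\Res{{\mathrm{Res}}}
\def\SSu{{\mathrm{SS}}}
\def\CC{{\mathrm{CC}}}
\def\rk{{\mathrm{rk}}}
\def\tr{{\mathrm{tr}}}

\begin{document}
\title[Loop crystals and canonical bases]{Loop crystals and canonical bases for weighted projective lines}
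\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We list the irreducible components of the global nilpotent cone of an arbitrary weighted projective line, wild types included. We show that singular supports put them in bijection with Schiffmann's canonical basis. Under this bijection, all the operators of Pouchin's loop crystal are given by induction and restriction of perverse sheaves. This is the analog of the theorem of Kashiwara and Saito for weighted projective lines.
\end{abstract}
\maketitle

\section{Introduction}

Lusztig \cite{Lu} built the canonical basis of a quantum group from simple perverse sheaves on the stack of representations of a quiver. Kashiwara and Saito \cite{KS} showed that its crystal can be read on the irreducible components of the nilpotent variety. Both constructions have counterparts for a weighted projective line $\X$, where a loop Kac-Moody algebra takes the place of the Kac-Moody algebra. Schiffmann \cite{Sc} defined a canonical basis $\CalP$, made of simple perverse sheaves on the stack of coherent sheaves, and described it when the virtual genus $g_\X$ is at most $1$. Pouchin \cite[Theorems 1.1 and 1.2]{Po} proved that the stack $\La^\alpha$ of nilpotent Higgs sheaves of class $\alpha$ is pure of dimension $-\langle\alpha,\alpha\rangle$. He also made the set $\B$ of its irreducible components into a connected colored graph, the \emph{loop crystal}, with operators $e_I,f_I$ indexed by the indecomposable rigid sheaves. He expected this to be the structure carried by Schiffmann's basis. To our knowledge, neither $\B$ nor $\CalP$ has been described for $g_\X>1$.

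More is known for curves without weights. Bozec \cite{Bo} classified the components of the global nilpotent cone by Jordan types. Hennecart \cite{He} matched them with simple Eisenstein sheaves for elliptic curves. Recently Yuan \cite{Yu} showed in every genus, using the geometric Langlands correspondence, that these sheaves give a basis of the spherical Hall algebra. Assuming a conjecture (\cite[Conjecture 4.20]{Yu}), he also showed that the characteristic cycle map is an isomorphism.

In this article we confirm Pouchin's expectation for every $\X$. Let $K$ be the Grothendieck group and $K^+$ the set of classes of sheaves. Write $a\le b$ if $b-a\in K^+$, and let $\tau$ be the twist by the canonical bundle. A \emph{word} of weight $\alpha$ is a sequence $w=(w_1,w_2,\dots)$ in $K^+$, almost all zero, with sum $\alpha$. It is \emph{good} if $w_{j+1}\le\tau w_j$ for all $j$. Let $\La_w$ be the locus of Higgs sheaves $(F,\theta)$ with $[\ker\theta^j/\ker\theta^{j-1}]=w_j$ for all $j$. The first theorem refines purity.

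\begin{thm}\label{A}
The irreducible components of $\La^\alpha$ are the closures $Z_w$ of the $\La_w$, for $w$ a good word of weight $\alpha$. They are pairwise distinct and of dimension $-\langle\alpha,\alpha\rangle$.
\end{thm}

Put $Z_u\le Z_w$ if $u_1+\dots+u_j\ge w_1+\dots+w_j$ for all $j$. Let $\one_a$ be the constant perverse sheaf on the stack of sheaves of class $a$, and let $*$ be induction, the left factor living on the subsheaf. The set $\CalP$ consists of the simple perverse sheaves which occur in the products $L_w=\one_{w_1}*\one_{w_2}*\cdots$.

\begin{thm}\label{B}
There is a unique injection $\B\to\CalP$, $Z\mapsto b_Z$, such that $Z$ lies in the singular support of $b_Z$. It is a bijection, and has the following properties:
\begin{enumerate}
\item for $w$ good, $b_{Z_w}$ occurs exactly once in $L_w$, and the other summands are shifts of $b_Y$ with $Y<Z_w$,
\item $\CC(b_Z)=[Z]+\sum_{Y<Z}c_{Y,Z}[Y]$ with $c_{Y,Z}\ge0$,
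\item in each class, the characteristic cycle map $\CC:\prod_Z\Zz\, b_Z\to\prod_Z\Zz\,[Z]$ is well defined and bijective.
\end{enumerate}
\end{thm}

For $b\in\CalP$, let $\Sub(b)$ be the set of classes $a$ such that $b$ occurs in $\one_a*b'$ for some $b'\in\CalP$. Fix a total order $\lhd$ on $K$ which is compatible with addition and refines $\le$. For an indecomposable rigid sheaf $I$, put $a\prec_Ia'$ if $\langle I,a\rangle<\langle I,a'\rangle$, or if these numbers are equal and $a'\lhd a$. Let $\partial_I$ be the restriction functor which removes a subsheaf isomorphic to $I$ (see Section \ref{defs}). Our main result is the following.

\begin{thm}\label{C}
Let $I$ be any indecomposable rigid sheaf. For each $b\in\CalP$, the set $\Sub(b)$ has a $\prec_I$-largest element $t_I(b)$, and there is a unique $b'\in\CalP$ such that $b$ occurs in $\one_{t_I(b)}*b'$. If $b=b_Z$ and $a=t_I(b)$, then:
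\begin{enumerate}
\item $a$ is the class of the image of $\Hom(I,\ker\theta)\otimes I\to\ker\theta$ at a general point of $Z$,
\item $\one_{a+[I]}*b'$ has exactly one summand with $t_I=a+[I]$, and it is $b_{e_IZ}$,
\item $\one_{a-[I]}*b'$ has a summand with $t_I=a-[I]$ if and only if $f_IZ\ne0$, and this summand is then $b_{f_IZ}$,
\item $b_{f_IZ}$ occurs exactly once in $\partial_Ib_Z$ if $f_IZ\neq0$, and all the other constituents of $\partial_Ib_Z$ are elements of $\CalP$ with $t_I\succ_Ia-[I]$.
\end{enumerate}
\end{thm}

When $I$ is simple, $a$ is a multiple of $[I]$, and (2) and (3) are Lusztig's description of the crystal operators for quivers. Property (4) is a form of the perfect basis property of \cite{BK}. Each of these statements recovers the loop crystal from the perverse sheaves alone.

Theorem \ref{A} adapts the method of \cite{Bo,MS}. The main work lies in the other two theorems, because the Fourier transform that handles wild quivers has no known substitute here (see the introduction of \cite{Sc}). We replace it by two arguments. The first factors morphisms $L_w\to L_{w'}$ through the sum or the intersection of two flags. It is inspired by the merge and split bases of Schur algebras \cite{SW,Pr,SY} and by the extremal words of \cite{KR}. The second is a form of the functional equation of Eisenstein series (compare \cite{La}). Since weight spaces are infinite, triangularity does not yet give the uniqueness in Theorem \ref{B}. We obtain it by moving bundles to a trivial parabolic type, much as one reaches extremal vectors in \cite{AK}. Related constructions by generic extensions for quivers are found in \cite{BKT,AL}.

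Section \ref{sec2} collects what we need about coherent sheaves. Section \ref{sec3} proves Theorem \ref{A} and describes $e_I$ and $f_I$. Section \ref{sec4} constructs the bijection $Z\mapsto b_Z$, and Section \ref{sec5} shows that it is unique. Section \ref{sec6} proves Theorem \ref{C} and gives examples.

\section{Coherent sheaves on weighted projective lines}\label{sec2}

In this section we fix notation and describe the stacks of sheaves and of flags. The base field is $\Cc$.

\subsection{Coherent sheaves}
We refer to \cite{GL}. The category of coherent sheaves on $\X$ is hereditary, and $\Ext^1(F,G)^*\simeq\Hom(G,\tau F)$, so that $\langle a,\tau b\rangle=-\langle b,a\rangle$. We normalize the degree to take integer values. An indecomposable rigid sheaf has only scalar endomorphisms. A simple sheaf $S$ is \emph{exceptional} if $\tau S\not\simeq S$. In that case $\langle S,S\rangle=1$, $\langle S,\tau S\rangle=-1$, and $\langle S,S'\rangle=0$ for every other simple sheaf $S'$. Moreover $S^s$ is the only sheaf of class $s[S]$.

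\subsection{The stack of coherent sheaves}
The stack $\Coh^\alpha$ of sheaves of class $\alpha$ is smooth of dimension $-\langle\alpha,\alpha\rangle$. The open substack of vector bundles is $\Bun^\alpha$. \emph{Bounded} means of finite type. Bounded open substacks are quotient stacks, and we use equivariant sheaves and homology on them.

Quot schemes are projective (see \cite{Sc}), and the subsheaves of the members of a bounded family have degrees bounded above. Hence their classes satisfy the ascending chain condition. The class of a kernel, or of the torsion subsheaf, can only grow under specialization. We shall often stratify by the class of a subsheaf which is the unique one maximizing an additive invariant. By properness of Quot schemes, such strata are locally closed and homeomorphic to the corresponding stacks of pairs.

The extensions of a sheaf $G$ by a sheaf $A$ form a vector bundle stack of dimension $-\langle G,A\rangle$. A vector bundle stack is smooth with irreducible fibers, and the direct image with compact supports of its constant sheaf is a shifted constant sheaf.

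On a bounded stack, call \emph{pure} the classes in $W_kH^k$ or in $W_{-k}H_k^{BM}$. For $Y'$ closed in $Y$, the sequence $H^{BM}(Y')\to H^{BM}(Y)\to H^{BM}(Y\setminus Y')\to0$ is exact on pure classes. The \emph{tautological classes} of a family $F$ of sheaves are the Chern characters of the complexes $R\Hom(E,F)$, for $E$ a vector bundle on $\X$. They are additive in exact sequences.

\begin{lem}\label{taut}
A nonempty bounded open substack $U\subset\Coh^\alpha$ is irreducible, and its pure cohomology is generated by tautological classes.
\end{lem}
\begin{proof}
Twist the tilting bundle $T=\bigoplus T_i$ of \cite{GL} so that each $F\in U$ is generated by $T$ and has $\Ext^1(T,F)=0$. Let $T'$ be the kernel of $T''=\bigoplus\Hom(T_i,F)\otimes T_i\to F$. Then $\Ext^1(T,T')=0$, and $\Ext^1(T',T\oplus T')$ is a quotient of $\Ext^1(T'',T\oplus T')=0$. So $T'$ is a sum of copies of the $T_i$, with multiplicities determined by $\alpha$. Thus $U$ is open in the quotient of the vector space $\Hom(T',T'')$ by $\mathrm{Aut}(T')\times\prod_iGL(\Hom(T_i,F))$. It is therefore irreducible, and its pure cohomology is generated by the Chern classes of the multiplicity spaces of $T'$ and $T''$. As the matrix $\dim\Hom(T_i,T_j)$ is unitriangular, these spaces are combinations of the $\Hom(T_i,F)$ in $K$-theory.
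\end{proof}

\subsection{Stacks of flags}\label{flags}
Let $\Fl_w$ be the stack of flags $0=F_0\subset F_1\subset\dots\subset F$ with $[F_j/F_{j-1}]=w_j$. It is an iterated vector bundle stack over $\prod\Coh^{w_j}$, and the map $\pi_w:\Fl_w\to\Coh^\alpha$ is projective.

The \emph{relative position} of two flags $F_\bullet,F'_\bullet$ in one sheaf is the matrix
\[
M_{ij}=\big[(F_i\cap F'_j)/(F_{i-1}\cap F'_j+F_i\cap F'_{j-1})\big].
\]
It carries the same information as the classes $[F_i+F'_j]$. We write $M'\le M$ when each of these classes is at most as large for $M'$ as for $M$. Let $\CalZ_M$ be the stack of pairs of flags in position $M$. The union $\CalZ_{\le M}$ of the $\CalZ_{M'}$ with $M'\le M$ is closed. Adding the subquotients one at a time shows that $\CalZ_M$ is an iterated vector bundle stack over $\prod\Coh^{M_{ij}}$, and that
\begin{equation}\label{dimZ}
\dim\CalZ_M=-\sum_{i\ge k,\ j\ge l}\langle M_{ij},M_{kl}\rangle.
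\end{equation}
If $M$ has two columns $u$ and $u'$, the same construction presents $\CalZ_M$ as an iterated vector bundle stack over $\Fl_u\times\Fl_{u'}$.

\section{Irreducible components of $\La$}\label{sec3}

In this section we classify the components and give a direct description of the operators $e_I$ and $f_I$. A Higgs sheaf is a sheaf $F$ with a map $\theta:F\to\tau F$, and these form the cotangent stack of $\Coh^\alpha$. We write $\Hom_H$ for morphisms of Higgs sheaves. A sheaf is regarded as a Higgs sheaf with $\theta=0$.

\subsection{Jordan strata}
\begin{lem}\label{ext}
Let $G$ be a Higgs sheaf of class $c$, and let $N=\tau^{-1}\ker\theta_G$. An extension $0\to A\to F\to G\to0$ of Higgs sheaves with $\theta_A=0$ determines a map $\phi:N\to A$, and $\ker\theta_F/A=\tau\ker\phi$. If $[A]=a$, the extensions with given $(A,\phi)$ form a torsor under a vector bundle stack of dimension $-\langle a,c\rangle-\langle c,a\rangle-\langle N,a\rangle$. This holds in families over a reduced base on which $[N]$ is constant.
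\end{lem}
\begin{proof}
The field $\theta_F$ amounts to a lift $\tau^{-1}G\to F$ of the map $\tau^{-1}G\to G$, and $\phi$ is the restriction of this lift to $N$. Let $J$ and $C$ be the image and the cokernel of $\tau^{-1}G\to G$. The pushout of $\tau^{-1}G$ along $\phi$ is an extension of $J$ by $A$. A lift restricting to $\phi$ is an isomorphism of this extension with the pullback of $F$ to $J$. As $\Ext^2$ vanishes, these data form a torsor under the stack of extensions of $C$ by $A$. Its dimension is $-\langle C,a\rangle$, and $[C]=c-\tau^{-1}c+[N]$.
\end{proof}

Suppose that $G$ runs over an irreducible stack of dimension $-\langle c,c\rangle$ on which $[N]$ is constant. Suppose also that $(A,\phi)$ runs over a nonempty irreducible stack, smooth over the first one, of relative dimension
\begin{equation}\label{reldim}
\langle N,a\rangle-\langle a,a\rangle.
\end{equation}
By the lemma, $F$ then runs over an irreducible stack of dimension $-\langle a+c,a+c\rangle$.

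\begin{proof}[Proof of Theorem \ref{A}]
The field $\theta$ embeds $\ker\theta^{j+1}/\ker\theta^j$ in $\tau(\ker\theta^j/\ker\theta^{j-1})$, so $\La_w$ is empty unless $w$ is good. Let $w$ be good. A point of $\La_w$ is an extension of a point $G$ of $\La_{(w_2,w_3,\dots)}$ by a sheaf $A$ of class $a=w_1$, with $\phi$ injective. Here $[N]=\tau^{-1}w_2\le a$. Giving $(A,\phi)$ means giving a sheaf of class $a-[N]$ and an extension of it by $N$. These form a smooth irreducible stack of dimension $-\langle a-[N],a\rangle$, which is (\ref{reldim}). By induction on the length of $w$, the stratum $\La_w$ is irreducible of dimension $-\langle\alpha,\alpha\rangle$. The strata form a locally finite partition of $\La^\alpha$, and the theorem follows.
\end{proof}

For $Z=Z_w$ we write $Z^*=\La_w$ and $k_j(Z)=w_1+\dots+w_j$.

\subsection{The operators $e_I$ and $f_I$}
Let $I$ be indecomposable and rigid. The \emph{trace} $\tr F$ of a Higgs sheaf $F$ is the image of $\Hom(I,\ker\theta)\otimes I\to\ker\theta$. Being a quotient of a power of $I$, it has $\Ext^1(I,\tr F)=0$. Every $A\subset\ker\theta$ therefore satisfies
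\[
\langle I,A\rangle\le\dim\Hom(I,A)\le\dim\Hom(I,\ker\theta)=\langle I,\tr F\rangle,
\]
with equality throughout only if $A\supset\tr F$. So $\tr F$ is the unique subsheaf of $\ker\theta$ whose class is largest for $\prec_I$.

For $a\in K$ and $Y\in\B$, let $\La(a,Y)$ be the set of $F$ such that $[\tr F]=a$ and $F/\tr F\in Y^*$.

\begin{prop}\label{trace}
Each nonempty $\La(a,Y)$ is dense in an irreducible component $Z(a,Y)$. Every component is obtained in this way from exactly one pair $(a,Y)$.
\end{prop}
\begin{proof}
We use Lemma \ref{ext} with $G\in Y^*$. The condition $A=\tr F$ means that $A$ is generated by $I$ and that $\Hom(I,\tau\ker\phi)=0$. Put $n=\langle I,a\rangle$. A basis of $\Hom(I,A)$ gives a sequence $0\to R\to I^n\to A\to0$ with $\Hom(I,R)=0$. The fiber product $E=N\times_AI^n$ is an extension of $N$ by $R$. It comes with a map $u:E\to I^n$ whose kernel is $\ker\phi$. Since $\Hom(I,\tau I)=0$, we have
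\[
\Hom(I,\tau\ker\phi)=\Hom(I,\tau E)=\Ext^1(E,I)^*.
\]
So our pairs $(A,\phi)$, with a basis of $\Hom(I,A)$, correspond to the following successive choices:
\begin{itemize}
\item a sheaf $R$ of class $r=n[I]-a$ with $\Hom(I,R)=0$, and hence $\Ext^1(I,R)=0$,
\item an extension $E$ of $N$ by $R$ with $\Ext^1(E,I)=0$,
\item a map $u:E\to I^n$ which is injective on $R$.
\end{itemize}
These are open subsets of $\Coh^r$, of a vector bundle stack, and of a vector bundle. Dividing by $GL_n$, we find the relative dimension
\[
-\langle r+[N],r\rangle+n\langle r+[N],I\rangle-n^2=\langle r+[N],a\rangle-n^2=\langle N,a\rangle-\langle a,a\rangle.
\]
This is (\ref{reldim}), so $\La(a,Y)$ is empty or irreducible of full dimension. These constructible sets form a locally finite partition of $\La$.
\end{proof}

We put $Z(a,Y)=0$ when $\La(a,Y)$ is empty. Recall the definition of the loop crystal \cite[Section 5]{Po}. The integer $s=\epsilon_I(Z)$ is the largest one such that $I^s$ embeds in $\ker\theta$ at a general point of $Z$. The quotients $F/I^s$ fill out a component $f_I^{\max}Z$. The components $e_IZ$ and $f_IZ$ have the same image as $Z$ under $f_I^{\max}$, and their values of $\epsilon_I$ are $s+1$ and $s-1$. If $s=0$, then $f_IZ=0$.

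\begin{prop}\label{ef}
If $Z=Z(a,Y)$, then $e_IZ=Z(a+[I],Y)$ and $f_IZ=Z(a-[I],Y)$.
\end{prop}
\begin{proof}
Let $I^s\subset\ker\theta_F$. Since $\Ext^1(I,I)=0=\Hom(I,\tau I)$, every element of $\Hom_H(I,F/I^s)$ lifts to $\Hom_H(I,F)$. So $\tr(F/I^s)=(\tr F)/I^s$, and $F\in\La(a,Y)$ if and only if $F/I^s\in\La(a-s[I],Y)$. If the latter set contains a point $F'$, the former contains $I^s\oplus F'$. On $\La(a,Y)$ the spaces $\Hom_H(I,F)$ form a vector bundle, so containing $I^s$ is an open condition there. Hence $\epsilon_I(Z)$ is the largest $s$ with $Z(a-s[I],Y)\ne0$. For this $s$ we have $f_I^{\max}Z=Z(a-s[I],Y)$, and $Z(a+k[I],Y)\neq0$ for all $k\ge-s$.
\end{proof}

\subsection{Two more correspondences}\label{two}
Extensions of a Higgs sheaf $G$ by a Higgs sheaf $A$ are governed by the complex $R\Hom(G,A)\to R\Hom(G,\tau A)$. Its $H^2$ is dual to $\Hom_H(A,G)$. Where this space vanishes, the extensions form a vector bundle stack of dimension $-\langle A,G\rangle-\langle G,A\rangle$. We use this twice.

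First take for $A$ the torsion subsheaf. Let $\Bv$ be the set of components whose general point is a vector bundle. Then the components of $\La$ correspond bijectively to the pairs $(Z_1,Z_2)$ with $Z_1$ of rank $0$ and $Z_2\in\Bv$, as in \cite[Lemma 4.1]{Po}.

Next let $S$ be an exceptional simple sheaf. Put $s(F)=\dim\Hom_H(F,S)$, and let $F^\circ$ be the common kernel of these maps. Then $F/F^\circ=S^{s(F)}$. Also $s(F^\circ)=0$, because the Higgs sheaf $S$ has no self-extensions. So $F\mapsto F^\circ$ takes general points of a component $Z$ to general points of a component $Z^\circ$. If $s(Z)$ is the general value of $s$, the pair $(s(Z),Z^\circ)$ determines $Z$.

\section{The canonical basis}\label{sec4}

In this section we show that $\CalP$ is indexed by good words.

\subsection{Definitions and singular supports}\label{defs}
Consider the maps $p:\Fl_{(a,c)}\to\Coh^{a+c}$ and $q:\Fl_{(a,c)}\to\Coh^a\times\Coh^c$. Put $P*P'=p_*q^*(P\boxtimes P')$, shifted by the relative dimension of $q$, and put $\Res=q_!p^*$. For $a=[I]$, the functor $\partial_I$ is $\Res$ followed by pullback to $\{I\}\times\Coh^c$. We set $\one_a=0$ if $a\notin K^+$.

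A simple perverse sheaf \emph{occurs} in a complex, or is a \emph{constituent} of it, if it is a composition factor of its perverse cohomology. The complex $L_w$ is a shift of $\pi_{w*}\Cc$. By the decomposition theorem it is a locally finite sum of shifted simple perverse sheaves. By Section \ref{flags} and base change,
\begin{equation}\label{mackey}
\Res\,L_w\text{ is locally an iterated extension of shifts of }L_u\boxtimes L_{u'},\text{ with }u+u'=w.
\end{equation}
Schiffmann \cite{Sc} starts from fewer letters, but the resulting set $\CalP$ is the same. Indeed, every sheaf has a flag whose subquotients are line bundles $\CalO(n\vec c)$ or simple sheaves. As $\Coh^a$ is irreducible, some word $w$ in their classes has $\pi_w$ surjective, and then $\one_a$ occurs in $L_w$.

We use the following facts from \cite[Propositions 5.4.4, 5.4.5 and 9.4.2]{KSch}. Singular supports pull back under smooth maps. If $p:Y\to X$ is a proper map of smooth varieties, then $\SSu(p_*Q)$ lies in the image in $T^*X$ of the preimage of $\SSu(Q)$ under $dp^*:Y\times_XT^*X\to T^*Y$. The cycle $\CC(p_*Q)$ is the pushforward of the intersection-theoretic pullback of $\CC(Q)$.

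\begin{lem}\label{ss}
Let $P,P'\in\CalP$.
\begin{enumerate}
\item Every point $F$ of $\SSu(P*P')$ has a Higgs subsheaf $A$ with $A\in\SSu(P)$ and $F/A\in\SSu(P')$. Hence every point of $\SSu(L_w)$ has a flag of type $w$ with $\theta F_j\subset\tau F_{j-1}$, and $\SSu(P)$ is a union of components of $\La$.
\item If a general point of $Z\in\B$ has exactly one such subsheaf $A$, then $Z\subset\SSu(P*P')$.
\item If $w$ is good, the multiplicity of $Z_w$ in $\CC(L_w)$ is $\pm1$.
\end{enumerate}
\end{lem}
\begin{proof}
For $Q=q^*(P\boxtimes P')$, the preimage of $\SSu(Q)$ under $dp^*$ is the stack $\Gamma$ of the pairs $(F,A)$ described in (1). This gives the first assertion. The others follow by induction and Theorem \ref{A}, since singular supports are Lagrangian.

In (2), the proper map $\Gamma\to\La$ is finite near a general point of $Z$. So $\Gamma$ has the expected dimension there. As $\CC(Q)$ is effective up to a global sign, the intersection multiplicity is not zero.

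In (3), apply the same facts to $\pi_w$. A flag of type $w$ with $\theta F_j\subset\tau F_{j-1}$ has $F_j\subset\ker\theta^j$, over any base. So the fiber of $\Gamma$ over a point of $\La_w$ is one reduced point. In local coordinates, the tangent space of the fiber over a covector $\xi$ is $\ker d\pi_w\cap\ker\mathrm{Hess}(\xi\circ\pi_w)$. It is dual to the cokernel of the linearized equations of $\Gamma$. The intersection is thus transversal, and the multiplicity is $\pm1$.
\end{proof}

\subsection{Morphisms between products}
Fix a bounded open $U\subset\Coh^\alpha$, and restrict all stacks and complexes to $U$. By \cite[Section 8.6]{CG}, we have $\Ext^*(L_w,L_{w'})=H_*^{BM}(\Fl_w\times_U\Fl_{w'})$, and composition is convolution. The map from this space to the graded maps between the perverse cohomologies of $L_w$ and $L_{w'}$ is onto, by the decomposition theorem. By \cite{Sa}, it is a morphism of mixed Hodge structures whose target is pure of the lowest possible weight. So \emph{every graded map between the perverse cohomologies is induced by a pure class}.

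For a relative position $M$, let $w^+$ and $w^-$ be the types of the flags $F_j^+=F_j+F_j'$ and $F_j^-=F_j\cap F'_j$ on $\CalZ_M$.

\begin{lem}\label{factor}
Choose a sign. Every pure class on $\CalZ_M$ is the restriction of a pure class on $\CalZ_{\le M}$ which is a sum of morphisms factoring through shifts of $L_{w^\pm}$.
\end{lem}
\begin{proof}
Take the sign $+$. On $\CalZ_M$, the pairs $(F_\bullet,F^+_\bullet)$ and $(F^+_\bullet,F'_\bullet)$ have constant relative positions. Let $W_1$ and $W_2$ be the corresponding strata. On $\CalZ_M$ we have
\begin{equation}\label{visible}
F_i+F'_j=F_i+F_j^+\quad(i\ge j),\qquad F_i+F'_j=F_i^++F'_j\quad(i\le j).
\end{equation}
Consider a point $(F_\bullet,F^+_\bullet,F'_\bullet)$ of $\overline W_1\times_{\Fl_{w^+}}\overline W_2$. It satisfies $F_j+F'_j\subset F_j^+$, so (\ref{visible}) holds with inclusions in place of equalities. Thus $(F_\bullet,F'_\bullet)$ lies in $\CalZ_{\le M}$. If it lies in $\CalZ_M$, comparing classes gives $F^+_j=F_j+F'_j$. So the preimage of $\CalZ_M$ in the fiber product is a copy of $\CalZ_M$, contained in $W_1\times W_2$.

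This copy has the expected dimension $\dim W_1+\dim W_2-\dim\Fl_{w^+}$. To see this, put $m=\min(i,j)$ and $m'=\min(k,l)$. The entry $M_{ij}$ contributes to position $(i,m)$ for $W_1$, to position $(m,j)$ for $W_2$, and to $w^+_m$. By (\ref{dimZ}), the claim reduces to the following identity between indicator functions:
\[
1_{i\ge k,\,j\ge l}=1_{i\ge k,\,m\ge m'}+1_{m\ge m',\,j\ge l}-1_{m\ge m'}.
\]
Both sides vanish if $m<m'$. If $m\ge m'$, one of $i\ge k$ and $j\ge l$ holds, and the identity is inclusion-exclusion.

Let $x_1$ and $x_2$ be polynomials in tautological classes on $W_1$ and $W_2$. Extend $x_1\cap[W_1]$ and $x_2\cap[W_2]$ to pure classes on the closures. Their convolution is supported on $\CalZ_{\le M}$. Its restriction to $\CalZ_M$ is a positive multiple of $x_1x_2\cap[\CalZ_M]$. By Lemma \ref{taut} and additivity, the pure cohomology of $\CalZ_M$ is generated by the tautological classes of the sheaves $F_i+F'_j$. By (\ref{visible}), it is therefore spanned by the products $x_1x_2$.

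For the sign $-$, replace sums by intersections and $\min$ by $\max$, and reverse the inclusions and the conditions on $i,j$ in (\ref{visible}).
\end{proof}

\begin{prop}\label{first}
\begin{enumerate}
\item For $P\in\CalP$, the set $\Sub(P)$ has a greatest element for $\le$.
\item Let $\prec$ be a total order on $K$ compatible with addition. Let $\CalP_{\succ a}$ be the set of $P$ such that $\Sub(P)$ has an element $\succ a$. For $P'\in\CalP$, the complex $\one_a*P'$ has at most one constituent outside $\CalP_{\succ a}$, counted with multiplicity. Distinct $P'$ give distinct such constituents.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $U$ meeting the supports of the simple sheaves under consideration. Only finitely many relative positions arise over $U$. Given a pure class on $\Fl_w\times_U\Fl_{w'}$, Lemma \ref{factor} lets us remove the strata from its support one at a time, starting with a maximal one.

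(1) Let $P$ occur in $L_w$ and in $L_{w'}$. Some pure class induces a map which is nonzero on $P$. Use the sign $+$ on every stratum. This class becomes a sum of morphisms through complexes $L_{w^+}$, with $w_1^+\ge w_1$ and $w_1^+\ge w'_1$. So $P$ occurs in one of them, and $\Sub(P)$ is directed. Its elements are classes of subsheaves of any sheaf in the support of $P$. The ascending chain condition then gives a greatest element.

(2) Let $w_1=w'_1=a$. On a stratum where $F_1\ne F'_1$, we have $w_1^++w_1^-=2a$ and $w_1^\pm\ne a$. So $w_1^\pm\succ a$ for one of the signs, and we remove the stratum using that sign. The morphisms removed act by zero on the constituents outside $\CalP_{\succ a}$. What remains is supported on the closed locus $F_1=F'_1$. It is therefore the direct image of a morphism of complexes on $\Fl_{(a,\alpha-a)}$.

Now take summands $P'$ of $L_{(w_2,\dots)}$ and $P''$ of $L_{(w'_2,\dots)}$, and compose with the inclusion and the projection. We find that, outside $\CalP_{\succ a}$, every map of degree $n$ from the perverse cohomology of $\one_a*P'$ to that of $\one_a*P''$ is induced by an element of
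\[
\Ext^n\big(q^*(\one_a\boxtimes P'),\,q^*(\one_a\boxtimes P'')\big).
\]
The map $q$ is smooth with irreducible fibers. So over $U$ these two complexes are, up to a common shift, simple perverse sheaves or zero. They are not isomorphic if they are nonzero and $P'\ne P''$. The group thus vanishes for $n<0$. For $n=0$ it vanishes if $P'\neq P''$, and consists of scalars if $P'=P''$.

Hence a constituent outside $\CalP_{\succ a}$ cannot occur in two different degrees, nor for two different $P'$. For $P'=P''$, the projector onto one copy of it must act as a scalar outside $\CalP_{\succ a}$. So there is no other such copy or constituent.
\end{proof}

\subsection{The functional equation}
\begin{prop}\label{fe}
Every constituent of $\one_a*\one_c$ occurs in $\one_{a+c-d}*\one_d$ for some $d\le\tau a$.
\end{prop}
\begin{proof}
Put $\gamma=a+c$ and fix a bounded open $U\subset\Coh^\gamma$. Take an integer $n<0$ and put $\ell=\deg-n\,\rk$. Let $\CalT$ be the class of sheaves all of whose nonzero quotients have $\ell>0$. Let $\mathcal F$ be the class of sheaves all of whose subsheaves have $\ell\le0$. They form a torsion pair, and the open substacks $\CalT^x\subset\Coh^x$ are bounded. A nonzero sheaf with $\ell\le0$ has degree at most $n$, while subsheaves of members of $U$ have degree bounded above. So for $n\ll0$ the following hold for all $F\in U$:
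\begin{enumerate}
\item[(i)] $F\in\tau\CalT$,
\item[(ii)] every subsheaf of $F$ of class $a$ is in $\CalT$,
\item[(iii)] every map $A\to F$ with $[A]=a$ and kernel in $\mathcal F$ is injective.
\end{enumerate}

Over $U\times\CalT^x$, whose points are pairs $(F,A)$, let $\mathcal H_x$ be the stack of maps $A\to F$. Let $\mathcal H'_x$ be the stack of maps $F\to\tau A$. Let $\mathcal G_x\subset\mathcal H_x$ be the open part where the kernel is in $\mathcal F$. Denote by $H_x$, $H'_x$ and $G_x$ the direct images with compact supports on $U$ of their constant sheaves. They are bounded above and have constructible cohomology. By (ii) and (iii), $G_a$ is a shift of $\one_a*\one_c$.

We claim that $H_x\simeq H'_x$ up to shift. Represent $R\Hom(A,F)$ by a complex of vector bundles $\delta:E^0\to E^1$. Then $\mathcal H_x=\ker\delta$, and $\mathcal H'_x=\ker\delta^*$ by Serre duality. Consider the constant sheaf on the closed subset of $E^0\oplus E^{1*}$ where $\mathrm{Re}\langle\delta y,z\rangle\le0$. A closed half-space has no cohomology with compact supports. So integrating along $z$ gives the shifted constant sheaf on $\ker\delta$, and integrating along $y$ gives that on $\ker\delta^*$. This proves the claim, which is a case of dimensional reduction (compare \cite{Da}).

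Let $\mathcal D_x$ be the triangulated category of complexes on $U$ whose constituents all occur in products $\one_{\gamma-d}*\one_d$ with $d\le\tau x$. Stratify $\mathcal H'_x$ by the class $d$ of the image. By (i) the image lies in $\tau\CalT$. So the condition $A\in\CalT$ says exactly that the cokernel lies in $\tau\CalT$. The stratum is thus a vector bundle stack over $\Fl_{(\gamma-d,d)}|_U\times\CalT^{x-\tau^{-1}d}$. It follows that $H'_x$, and hence $H_x$, lies in $\mathcal D_x$.

Now stratify $\mathcal H_x$ by the class $y$ of the largest subsheaf of the kernel which lies in $\CalT$. The open stratum $y=0$ is $\mathcal G_x$. Any other stratum is a vector bundle stack over $\mathcal G_{x-y}\times\CalT^y$, and has $0\le\ell(x-y)<\ell(x)$. By induction on $\ell(x)$, it contributes an object of $\mathcal D_{x-y}\subset\mathcal D_x$. Therefore $G_x\in\mathcal D_x$. Taking $x=a$ finishes the proof.
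\end{proof}

\subsection{The bijection}
\begin{prop}\label{bij}
There is a bijection $Z\mapsto b_Z$ from $\B$ to $\CalP$ which satisfies (1) and (2) of Theorem \ref{B}.
\end{prop}
\begin{proof}
Let $P\in\CalP$ have nonzero class, and let $w_1\neq0$ be the greatest element of $\Sub(P)$. By Proposition \ref{first}(2) for the order $\lhd$, there is a unique $P'$ such that $P$ occurs in $\one_{w_1}*P'$, and $(w_1,P')$ determines $P$. Repeat this with $P'$. The process stops, because the sums $w_1+\dots+w_j$ are classes of subsheaves of one sheaf. We obtain a word $w(P)$ which determines $P$. By the same proposition, $P$ occurs once in $L_{w(P)}$, and $w(P)$ is the lexicographically largest word $u$ such that $P$ occurs in $L_u$.

The word $w(P)$ is good. Indeed $P$ occurs in $\one_{w_1}*\one_{w_2}*P''$ for some $P''$. By Proposition \ref{fe}, there is $d\le\tau w_1$ with $w_1+w_2-d\in\Sub(P)$. Then $w_1+w_2-d\le w_1$, so $w_2\le d\le\tau w_1$. The later letters are treated in the same way.

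Conversely let $w$ be good. By Lemma \ref{ss}(3), some $P$ occurring in $L_w$ has $Z_w\subset\SSu(P)$. Applying Lemma \ref{ss}(1) to $L_{w(P)}$, we see that each partial sum of $w(P)$ is at most that of $w$. Lexicographic maximality then gives $w(P)=w$. So $P\mapsto w(P)$ is a bijection onto the good words, and we put $b_{Z_w}=P$.

By Lemma \ref{ss}(1), each point of $\SSu(L_w)$ lies in $Y^*$ for some $Y\le Z_w$. As $Y\subset\SSu(b_Y)$, this gives Theorem \ref{B}(1). In particular $b_{Z_w}$ is the only summand of $L_w$ whose singular support contains $Z_w$. So Lemma \ref{ss}(3) gives Theorem \ref{B}(2).
\end{proof}

We record from this proof that
\begin{equation}\label{tri}
Z\subset\SSu(b_Z),\qquad\text{and}\qquad Y^*\cap\SSu(b_Z)\neq\emptyset\ \Longrightarrow\ Y\le Z.
\end{equation}

\section{Uniqueness of the bijection}\label{sec5}

Write $Z\to Y$ if $Z\subset\SSu(b_Y)$ and $Z\ne Y$. This implies $Z<Y$, but the order $\le$ has infinite ascending chains. In this section we prove the following.

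\begin{prop}\label{finite}
There is no infinite chain $Z_0\to Z_1\to Z_2\to\cdots$. Moreover, only finitely many $b_Z$ are nonzero on a given bounded open substack.
\end{prop}

We shall use one remark several times: an injective self-map $\sigma$ of a set is the identity if every sequence $x,\sigma x,\sigma^2x,\dots$ is eventually constant.

\subsection{Vector bundles}
\begin{lem}\label{vec}
The support of $b_Z$ contains a vector bundle if and only if $Z\in\Bv$.
\end{lem}
\begin{proof}
One direction follows from $Z\subset\SSu(b_Z)$. For the other, let $Z=Z_w$ and use induction on the length of $w$. For $F\in Z^*$, the image $J$ of $\tau^{-1}F\to F$ lies in $Y^*$, where $Y$ has the word $\tau^{-1}(w_2,w_3,\dots)$. Put $c=[F/J]$.

We first show that $b_Z$ occurs in $b_Y*\one_c$. The sheaf $J$ is the only Higgs subsheaf of $F$ whose quotient has class $c$ and zero Higgs field. So $Z\subset\SSu(b_Y*\one_c)$ by Lemma \ref{ss}(2). Any point $F'$ of this singular support has a Higgs subsheaf $J'\in\SSu(b_Y)$ with $\theta F'\subset\tau J'$. By (\ref{tri}) for $J'$, the image of $\theta^j$ has class at most as large for $F'$ as for $F$, for every $j$. So $F'$ lies in a stratum $\le Z$. If $b_{Z'}$ is a summand whose singular support contains $Z$, we get $Z\le Z'\le Z$, as claimed.

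Suppose that the support of $b_Z$ contains a bundle. Then so does that of $b_Y$, and $w_1$ is the class of a bundle. By induction, $\La_{(w_2,\dots)}$ contains a bundle $G$. By Lemma \ref{ext}, it suffices to embed the bundle $N=\tau^{-1}\ker\theta_G$ in a bundle of class $w_1$. We may assume $N\ne0$.

Since $[N]\le w_1$, some sheaf $V\oplus T$ of class $w_1$ contains $N$, with $V$ a bundle and $T$ torsion. Then $N$ embeds in $V$. Choose $T$ of least degree, and suppose $T\neq0$. No composition factor $S$ of $T$ has $\Ext^1(S,V)\ne0$. Otherwise we could replace $V$ by a nonsplit extension, and $T$ by a sheaf of class $[T]-[S]$. As $V\neq0$, at each point of $\X$ some simple sheaf has $\Ext^1(S,V)\ne0$. So $T$ has an exceptional composition factor $S$ such that $\tau S$ is not one. Then $\langle S,w_1\rangle=\langle S,T\rangle>0$, which is impossible for the class of a bundle.
\end{proof}

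\begin{lem}\label{simple}
Let $S$ be an exceptional simple sheaf and $Z\in\Bv$. In the notation of Section \ref{two}, $b_Z$ occurs in $b_{Z^\circ}*\one_{s(Z)[S]}$.
\end{lem}
\begin{proof}
Put $s=s(Z)$. By Lemma \ref{ss}(2), some summand $b_{\sigma Z}$ of this product has $Z$ in its singular support. By Lemma \ref{vec}, $\sigma Z\in\Bv$. By Lemma \ref{ss}(1) and (\ref{tri}), each component $Y$ of $\SSu(b_{\sigma Z})$ has either $s(Y)>s$, or $s(Y)=s$ and $Y^\circ\le Z^\circ$. So $b_{\sigma Z}$ determines $(s,Z^\circ)$, and $\sigma$ is injective.

A general point of $\sigma Z$ has a Higgs subsheaf in $\SSu(b_{Z^\circ})$, and $Z\le\sigma Z$. Hence for every $j$,
\[
k_j(Z)\ \ge\ k_j(\sigma Z)\ \ge\ k_j(Z^\circ)\ \ge\ k_j(Z)-s[S].
\]
So $k_j(\sigma Z)=k_j(Z)-n_j[S]$ with $n_j\ge0$. Applying $\sigma$ therefore increases $\langle\tau^{-1}S,k_j\rangle$ by $n_j$. On $\Bv$ this number is at most $0$, since $k_j$ is the class of a bundle. Also $k_j(Z)$ is the class of $Z$ once $j$ is at least the rank. So the sequence $\sigma^kZ$ is eventually constant, and $\sigma$ is the identity.
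\end{proof}

\subsection{Reduction to a trivial parabolic type}
For a bundle $V$ and a simple sheaf $S$, put $n_S(V)=\dim\Hom(V,S)=\langle V,S\rangle$. Say that $V$ is \emph{concentrated at $S$} if $n_{S'}(V)=0$ for the other simple sheaves $S'$ supported at the same point. Say that $V$, or its class, has \emph{trivial type} if at each weighted point it is concentrated at some simple sheaf. Up to a twist, the bundles of such a class come from $\mathbb P^1$. So a bounded open substack of $\Bun^\alpha$ then has finitely many points, and their automorphism groups are connected.

\begin{lem}\label{sweep}
For each $r$ there are exceptional simple sheaves $S_1,\dots,S_m$ such that the operations $F\mapsto F^\circ$ attached to them, applied in turn, take every nilpotent Higgs bundle of rank $r$ to one of trivial type.
\end{lem}
\begin{proof}
Operations at one point do not change the numbers $n_S$ at another. So consider one point, of weight $p\geq2$. Let $F^k$ be the saturation in $F$ of the image of $\tau^{-k}F\to F$. Then $F^0=F$, $F^r=0$ and $\theta F^k\subset\tau F^{k+1}$. We give subsheaves of $F$ the induced filtration, which has the same properties.

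Suppose that $F/F^k$ is concentrated at $S$. For a map $g:F/F^{k+1}\to S$, the composite $\tau g\circ\theta$ factors through a map $F/F^k\to\tau S$, so it vanishes. Thus every such $g$ is a map of Higgs sheaves. It follows that $F\mapsto F^\circ$ replaces each of $F/F^k$ and $F/F^{k+1}$ by the common kernel of all its maps to $S$. For these two bundles, it adds $n_S$ to $n_{\tau S}$, replaces $n_S$ by $0$, and leaves the other numbers unchanged.

In particular $F/F^k$ is now concentrated at $\tau S$, and we can continue. After the operations for $S,\tau S,\dots,\tau^{p-1}S$, the bundle $F/F^{k+1}$ is concentrated at $S$. Starting from $k=0$, we run through this cycle $r$ times.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite} for $\Bv$]
First take a class of trivial type. The elements of $\Bv$ are then closures $Z_V$ of conormal bundles to points $V$ of $\Bun^\alpha$. By Lemma \ref{vec}, $b_{Z_V}$ is the intersection complex of the closure of some bundle $V'$. Here $Z_{V'}\subset\La$, and $V$ is a specialization of $V'$. The map $V\mapsto V'$ is injective, and each point has finitely many generizations, so $V'=V$. Both assertions follow for this class.

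In general, a chain starting in $\Bv$ stays there, by Lemma \ref{vec}. If $Z\to Y$, then Lemmas \ref{simple} and \ref{ss}(1) show that $s(Z)\ge s(Y)$, and that $Z^\circ\to Y^\circ$ in case of equality. So a tail of an infinite chain has constant $s$, and it gives a new infinite chain under $Z\mapsto Z^\circ$. By Lemma \ref{sweep}, we reach in $m$ steps an infinite chain of trivial type, which is impossible.

For the second assertion, suppose that the support of $b_Z$ meets a bounded open $U$. Then a bundle in $U$ has a subsheaf in the support of $b_{Z^\circ}$, with quotient $S^s$ and $s$ at most the rank. These subsheaves form a bounded family, and $(s,Z^\circ)$ determines $Z$. Again $m$ steps reduce the claim to the trivial type.
\end{proof}

\subsection{Torsion}
\begin{proof}[End of the proof of Proposition \ref{finite}]
Let $t$ be the class of the torsion subsheaf at a general point of the support of $b_Z$. Let $U_t\subset\Coh^\alpha$ be the open substack where the torsion has class $\le t$. Let $C_t\subset U_t$ be the closed substack where it has class $t$. On $U_t$, the sheaf $b_Z$ is supported on $C_t$. Also $C_t$ is the part of $\Fl_{(t,\alpha-t)}$ lying over $U_t$.

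There are no nonsplit extensions of a bundle by a torsion sheaf. So $q:C_t\to\Coh^t\times\Bun^{\alpha-t}$ is a gerbe banded by a vector group, and $q^*$ and $q_!$ are inverse equivalences up to shift. By (\ref{mackey}) and Lemma \ref{vec}, $b_Z$ therefore agrees on $U_t$ with $b_{Y_1}*b_{Y_2}$, up to shift, where $Y_1$ has class $t$ and $Y_2\in\Bv$. Let $\sigma Z$ be the component $(Y_1,Y_2)$ of Section \ref{two}. The map $\sigma$ is injective.

Write $(Z_1,Z_2)\sqsubseteq(Y_1,Y_2)$ in two cases. The first is that the class of $Z_1$ is strictly greater than that of $Y_1$. The second is that these classes are equal and $Z_i\subset\SSu(b_{Y_i})$ for $i=1,2$. Every sequence increasing for $\sqsubseteq$ is eventually constant. Indeed the torsion class stabilizes, a torsion class has finitely many components, and we have treated $\Bv$.

By Lemma \ref{ss}(1), each component of $\SSu(b_Z)$ is $\sqsubseteq\sigma Z$. In particular $Z\sqsubseteq\sigma Z$, so $\sigma$ is the identity. Hence $Z\to Y$ implies $Z\sqsubseteq Y$, which proves the first assertion.

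If the support of $b_Z$ meets a bounded open $U$, its general point lies in $U$. This leaves finitely many choices for $t$ and $Y_1$. It also forces the support of $b_{Y_2}$ to meet a fixed bounded family, which leaves finitely many choices for $Y_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Only uniqueness and (3) remain. Any injection as in the theorem has the form $Z\mapsto b_{\sigma Z}$, where $\sigma$ is injective and either $\sigma Z=Z$ or $Z\to\sigma Z$. By Proposition \ref{finite}, $\sigma$ is the identity.

By the same proposition, each $Z$ has finitely many successors for $\to$. So $\CC$ is defined on infinite sums. By K\"onig's lemma, only finitely many chains start at $Z$. Write the matrix of $\CC$ as $1+N$. Then each row of $\sum_k(-N)^k$ involves finitely many nonzero terms, and this series is the inverse of $\CC$.
\end{proof}

\section{The loop crystal}\label{sec6}

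In this section we identify the operators $e_I$ and $f_I$ on the canonical basis.

\subsection{Proof of Theorem \ref{C}}
Write $\prec$ for $\prec_I$. Let $Z=Z(a,Y)$, as in Proposition \ref{trace}. For $F\in\La(a,Y)$, the trace is the only subsheaf of $\ker\theta$ of class $a$, and $F/\tr F\in\SSu(b_Y)$. By Lemma \ref{ss}(2), some summand $P_Z$ of $\one_a*b_Y$ has $Z$ in its singular support.

Let $Z(a',Y')$ be any component of $\SSu(P_Z)$. At its general point, $\ker\theta$ has a subsheaf of class $a$ with quotient in $\SSu(b_Y)$. So either $a'\succ a$, or $a'=a$ and $Y'\le Y$ by (\ref{tri}). Thus $P_Z$ determines $(a,Y)$, and $Z\mapsto P_Z$ is injective. The uniqueness in Theorem \ref{B} now gives $P_Z=b_Z$.

In particular $a\in\Sub(b_Z)$. By Lemma \ref{ss}(1), every element of $\Sub(b_Z)$ is the class of a subsheaf of $\ker\theta$ at a general point of $Z$, so it is $\preceq a$. Therefore $t_I(b_Z)=a$, which is (1). Proposition \ref{first}(2) shows that $b'=b_Y$ is unique.

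Every element of $\CalP$ is some $b_Z$. So the same proposition gives the following, for all $a\in K$ and $Y\in\B$, with the convention that $b_{Z(a,Y)}=0$ if $Z(a,Y)=0$:
\begin{equation}\label{key}
\one_a*b_Y\text{ is a shift of }b_{Z(a,Y)},\text{ plus summands in }\CalP_{\succ a}.
\end{equation}
Together with Proposition \ref{ef}, this proves (2) and (3).

It remains to prove (4). By (\ref{mackey}), each constituent of $\partial_IL_w$ occurs in some $L_{u'}$ with $u'_1=w_1-[I_1]$. Here $I_1$ is the intersection of $I$ with the first step of the flag. If $I_1\ne I$, then $\langle I,I_1\rangle\le\dim\Hom(I,I_1)=0$, so $[I_1]\prec[I]$. Hence $\partial_I$ takes the elements of $\CalP_{\succ a}$ to complexes with constituents in $\CalP_{\succ a-[I]}$.

Now $\partial_I(\one_a*b_Y)$ is a direct image from the stack of sheaves $F$ equipped with an embedding of $I$ and a subsheaf $A$ of class $a$. Consider the open part where $I\not\subset A$. Its contribution is a summand of a shift of the corresponding one for a word $(a,w_2,\dots)$. So its constituents lie in $\CalP_{\succ a-[I]}$. The closed part $I\subset A$ is a vector bundle stack over the stack of pairs $A/I\subset F/I$. It contributes a shift of $\one_{a-[I]}*b_Y$. Applying (\ref{key}) to $a$ and to $a-[I]$, we find that $\partial_Ib_Z$ is a shift of $b_{f_IZ}$ modulo $\CalP_{\succ a-[I]}$. This is (4). \qed

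\subsection{Examples}
\textbf{Case $\X=\mathbb P^1$.} Let $I=\CalO$, and let $\delta$ be the class of a point. Let $Z$ be the component with word $([\CalO],\delta)$. Its general point is $\CalO\oplus\CalO_x$, with $\theta$ mapping $\CalO$ onto $\CalO_x$. The kernel is $\CalO(-1)\oplus\CalO_x$, so $t_I(b_Z)=\delta$ and $b'=\one_{[\CalO]}$. The component $e_IZ$ has general sheaf $\CalO^2\oplus\CalO_x$. Theorem \ref{C} singles out $b_{e_IZ}$ inside $\one_{[\CalO(1)]}*\one_{[\CalO]}$. The constant sheaf also occurs in this product, but it has $\langle I,t_I\rangle=3$ instead of $2$.

\textbf{Case of rank two.} Let $\X$ be arbitrary, and let $\alpha$ be the class of a bundle of rank two. By Theorem \ref{B} and Lemma \ref{vec}, the elements of $\CalP$ which are nonzero on $\Bun^\alpha$ are as follows. There is the constant sheaf. There is also one sheaf for each pair of line bundles $(L_1,L_2)$ with $[L_1]+[L_2]=\alpha$ and $\Hom(L_2,\tau L_1)\ne0$.

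\subsection{Consequences and remaining questions}
By Theorem \ref{B}(1) and Proposition \ref{finite}, on any bounded open substack each $b_Z$ is a finite $\Zz[v,v^{-1}]$-linear combination of the $L_w$, where $v$ acts by the shift. So $\CalP$ is a topological basis of the completed algebra generated by the $\one_a$. By Theorem \ref{C} and the connectedness proved in \cite{Po}, the operators described above connect any two elements of this basis.

We do not prove that this algebra has Drinfeld's presentation when $g_\X>1$, nor that $\CalP$ is compatible with integrable highest weight modules. Both are conjectured in \cite{Sc}. Finally, Theorem \ref{C}(4) uses the filtration by the class $t_I$. When $I$ is not simple, we have not shown that the coarser filtration by the integer $\langle I,t_I\rangle$ is enough.

\begin{thebibliography}{KSch}
\bibitem[AK]{AK} T. Akasaka, M. Kashiwara, \emph{Finite-dimensional representations of quantum affine algebras}, Publ. RIMS 33 (1997).
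\bibitem[AL]{AL} A. Aizenbud, E. Lapid, \emph{A binary operation on irreducible components of Lusztig's nilpotent varieties I}, arXiv:2103.12027.
\bibitem[BK]{BK} A. Berenstein, D. Kazhdan, \emph{Geometric and unipotent crystals II}, Contemp. Math. 433 (2007).
\bibitem[BKT]{BKT} P. Baumann, J. Kamnitzer, P. Tingley, \emph{Affine Mirkovi\'c-Vilonen polytopes}, Publ. Math. IH\'ES 120 (2014).
\bibitem[Bo]{Bo} T. Bozec, \emph{Irreducible components of the global nilpotent cone}, with an appendix by A. Mellit, arXiv:1712.07362.
\bibitem[CG]{CG} N. Chriss, V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem[Da]{Da} B. Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. 68 (2017).
\bibitem[GL]{GL} W. Geigle, H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273 (1987).
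\bibitem[He]{He} L. Hennecart, \emph{Perverse sheaves with nilpotent singular support on the stack of coherent sheaves on an elliptic curve}, arXiv:2101.03813.
\bibitem[KR]{KR} A. Kleshchev, A. Ram, \emph{Representations of Khovanov-Lauda-Rouquier algebras and combinatorics of Lyndon words}, Math. Ann. 349 (2011).
\bibitem[KS]{KS} M. Kashiwara, Y. Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. 89 (1997).
\bibitem[KSch]{KSch} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem[La]{La} G. Laumon, \emph{Faisceaux automorphes li\'es aux s\'eries d'Eisenstein}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.
\bibitem[Lu]{Lu} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).
\bibitem[MS]{MS} S. Mozgovoy, O. Schiffmann, \emph{Counting Higgs bundles and type A quiver bundles}, Compos. Math. 156 (2020).
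\bibitem[Po]{Po} G. Pouchin, \emph{Higgs bundles on weighted projective lines and loop crystals}, arXiv:1312.5838.
\bibitem[Pr]{Pr} T. Prze\'zdziecki, \emph{Quiver Schur algebras and cohomological Hall algebras}, arXiv:1907.03679.
\bibitem[Sa]{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem[Sc]{Sc} O. Schiffmann, \emph{Canonical bases of loop algebras via Quot schemes I, II}, arXiv:math/0404032 and math/0408401; see also \emph{Canonical bases and moduli spaces of sheaves on curves}, Invent. Math. 165 (2006).
\bibitem[SW]{SW} C. Stroppel, B. Webster, \emph{Quiver Schur algebras and $q$-Fock space}, arXiv:1110.1115.
\bibitem[SY]{SY} O. Schiffmann, F. Yang, \emph{KLR-Schur algebra of coherent sheaves on the projective line: Tilting and PBW bases}, arXiv:2603.01265.
\bibitem[Yu]{Yu} J. Yuan, \emph{Eisenstein sheaves, Hall categories, and canonical bases}, arXiv:2612.17021.
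\end{thebibliography}
\end{document}
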